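# The Complexity of Model Inseparability in DL-Lite

Claude

*Autonomous unpublished manuscript*

## Abstract

Two ontologies are model inseparable for a signature if their models have the same reducts to that signature. The relation is undecidable for $\mathcal{EL}$ and $\mathcal{ALC}$, and two questions about the DL-Lite family have remained open: whether it is decidable in the presence of role inclusions, as in OWL 2 QL, and what its complexity is in their absence. We answer both. With role inclusions, model inseparability is many-one equivalent to validity in full second-order logic. This holds already for recognizing the model-conservative extensions of one fixed $\textit{DL-Lite}_{core}^{\mathcal H}$ TBox. Without role inclusions, the problem is coNExp-complete if Boolean operators, number restrictions, or both are available, and $\Pi_2^p$-complete for the core and Horn dialects without number restrictions. Inseparability of a $\textit{DL-Lite}_{core}^{\mathcal H}$ TBox from the empty TBox is decidable in polynomial time.

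## 1. Introduction

As description logic (DL) ontologies have grown, it has become common to extend them, import them into one another, and replace them by modules. Each of these operations should preserve the meaning of a chosen set of terms. This requirement is formalized by conservative extensions and inseparability (Ghilardi, Lutz, & Wolter, 2006; Cuenca Grau, Horrocks, Kazakov, & Sattler, 2008). The strongest standard version is *model inseparability*, which asks that two TBoxes admit exactly the same interpretations of a signature $\Sigma$. Model inseparable TBoxes have the same consequences over $\Sigma$ in every query language.

Unfortunately, model inseparability is undecidable for $\mathcal{ALC}$ (Lutz, Walther, & Wolter, 2007) and for $\mathcal{EL}$ (Lutz & Wolter, 2010). The known exception is the DL-Lite family. Kontchakov, Wolter, and Zakharyaschev (2010) proved decidability for DL-Lite with Boolean operators and number restrictions. Their method does not give a tight complexity bound, and it does not cover role inclusions, which are part of the OWL 2 QL standard. The survey by Botoeva et al. (2016) records both the complexity without role inclusions and the decidability with them as open.

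In this paper, we solve both problems using an idea that Bonatti, Lutz, and Wolter (2009) developed for circumscription. There, too, an interpretation is compared with all others that agree with it on some fixed predicates. Bonatti et al. showed that fixed unary predicates can be handled by counting the instances of types. A fixed role, by contrast, allows quantification over all valuations on a Kripke frame, and by a theorem of Thomason this has the power of second-order logic.

We show that role inclusions determine which of these two situations arises in DL-Lite. Without them, a TBox sees a role only through the degrees of elements, and counting leads to an optimal coNExp upper bound. With them, fresh subroles can inspect individual edges of a fixed role. DL-Lite has no universal restrictions and its core dialect has no disjunction, but we show that a single fixed TBox can supply both.

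Two aspects of the results may be unexpected. First, ordinary reasoning in $\textit{DL-Lite}_{core}^{\mathcal H}$ is in NLogSpace, yet its inseparability problem is as hard as that of full first-order logic. Second, number restrictions with parameters at most three make the core dialect as hard as the Boolean one.

Section 2 introduces the reasoning problems, and Section 3 gives three simple reductions. Sections 4 and 5 treat TBoxes without and with role inclusions. Section 6 considers the empty TBox. Related work is discussed in Section 7, and Section 8 has a table of the results. Two combinatorial lemmas are proved in the appendix.

## 2. DL-Lite and Model Inseparability

A *role* $R$ is a role name $r$ or its inverse $r^-$, where $(r^-)^-=r$. A *basic concept* is $\top$, $\bot$, a concept name, or $\exists R$. A *TBox* is a finite set of inclusions. The following dialects are standard (Calvanese et al., 2007; Artale et al., 2009), where $B$ and the $B_i$ are basic concepts:

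- $\textit{DL-Lite}_{core}$ has inclusions $B_1\sqsubseteq B_2$ and $B_1\sqcap B_2\sqsubseteq\bot$;
- $\textit{DL-Lite}_{horn}$ has inclusions $B_1\sqcap\dots\sqcap B_k\sqsubseteq B$;
- $\textit{DL-Lite}_{bool}$ has inclusions between Boolean combinations of basic concepts.

The superscript $\mathcal H$ adds *role inclusions* $R\sqsubseteq S$. The superscript $\mathcal N$ adds basic concepts $(\geqslant k\,R)$, with $k\ge1$ written in binary.

Interpretations $\mathcal I=(\Delta^{\mathcal I},\cdot^{\mathcal I})$ and models are defined as usual. Domains are non-empty and may have any cardinality. The concept $(\geqslant k\,R)$ holds at the elements with at least $k$ $R$-successors, and $\exists R$ means $(\geqslant1\,R)$. We write $\#X$ for the cardinality of $X$.

A *signature* is a finite set of concept and role names, and $\mathsf{sig}(\mathcal T)$ is the set of names in $\mathcal T$. Given a signature $\Sigma$, we call its names *visible* and all others *hidden*. We write $\mathcal I=_\Sigma\mathcal J$ if $\mathcal I$ and $\mathcal J$ have the same domain and agree on $\Sigma$. We say that $\mathcal I$ *expands to* $\mathcal T$ if $\mathcal I=_\Sigma\mathcal J$ for some model $\mathcal J$ of $\mathcal T$.

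**Definition 1 (Reasoning problems)**

- $\mathcal T_1$ *$\Sigma$-model entails* $\mathcal T_2$, written $\mathcal T_1\models_\Sigma\mathcal T_2$, if every model of $\mathcal T_1$ expands to $\mathcal T_2$.
- $\mathcal T_1$ and $\mathcal T_2$ are *$\Sigma$-model inseparable* if each $\Sigma$-model entails the other.
- $\mathcal T_2$ is a *model-conservative extension* of $\mathcal T_1$ if $\mathcal T_1\subseteq\mathcal T_2$ and $\mathcal T_1\models_{\mathsf{sig}(\mathcal T_1)}\mathcal T_2$. △

We usually drop the word "model". Conservativity is a special case of the other two problems, and inseparability is a conjunction of two entailments. We therefore prove upper bounds for entailment and lower bounds for conservativity.

As an example, take the TBox $\{\mathsf{Course}\sqsubseteq\exists\mathsf{taughtBy}\}$. Adding

$$\mathsf{Course}\sqsubseteq\exists\mathsf{examiner},\qquad \mathsf{examiner}\sqsubseteq\mathsf{taughtBy}$$

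is conservative. Suppose that we also add

$$\mathsf{Course}\sqsubseteq\exists\mathsf{tutor},\qquad \mathsf{tutor}\sqsubseteq\mathsf{taughtBy},\qquad \exists\mathsf{examiner}^-\sqcap\exists\mathsf{tutor}^-\sqsubseteq\bot .$$

A model of the original TBox now expands exactly when its teachers can be 2-coloured so that each course has a teacher of each colour.

## 3. Basic Reductions

### 3.1 Nested Existential Restrictions

A *literal* is a concept name or its negation. An *extended inclusion* has the form $B\sqsubseteq C$, where $B$ is basic and $C$ is built from literals using $\sqcap$ and qualified restrictions $\exists R.G$. It is well known that role inclusions can express extended inclusions.

Take a fresh concept name $N_F$ for every subconcept $F$ of $C$, and a fresh role name $h_F$ for every existential one. The *normal form* of $B\sqsubseteq C$ consists of $B\sqsubseteq N_C$ and

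- $N_F\sqsubseteq A$ if $F=A$, and $N_F\sqcap A\sqsubseteq\bot$ if $F=\neg A$;
- $N_F\sqsubseteq N_G$ and $N_F\sqsubseteq N_{G'}$ if $F=G\sqcap G'$;
- $N_F\sqsubseteq\exists h_F$, $\;h_F\sqsubseteq R$, and $\exists h_F^-\sqsubseteq N_G$ if $F=\exists R.G$.

**Lemma 2** *Every model of the normal form satisfies $B\sqsubseteq C$. Every model of $B\sqsubseteq C$ becomes a model of the normal form under a suitable interpretation of the fresh names.*

**Proof.** For the first claim, induction gives $N_F^{\mathcal I}\subseteq F^{\mathcal I}$. For the second, interpret $N_F$ as $F^{\mathcal I}$ and $h_{\exists R.G}$ as $R^{\mathcal I}\cap(\Delta^{\mathcal I}\times G^{\mathcal I})$. ❏

### 3.2 Counting Types

Let $\mathcal T_1,\mathcal T_2$ be $\textit{DL-Lite}_{bool}^{\mathcal N}$ TBoxes. Let

$$0=k_0<1=k_1<\dots<k_m=q$$

list $0$, $1$, and the numbers occurring in them. The *level* of a cardinal $\kappa$ is the largest $j$ with $k_j\le\kappa$.

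For a signature $\Omega$, an *$\Omega$-type* $t$ assigns a truth value to each concept name in $\Omega$ and a level $t(R)$ to each role $R$ over $\Omega$. In the type of an element, $t(R)$ is the level of its number of $R$-successors. A *$\mathcal T_i$-type* is a $(\Sigma\cup\mathsf{sig}(\mathcal T_i))$-type that satisfies all inclusions of $\mathcal T_i$.

The *census* of $\mathcal I$ is the vector $x$ whose entry $x_\sigma$ is the cardinality of the set of elements of $\Sigma$-type $\sigma$. Let $\mathsf{Spec}(\mathcal T_i)$ be the class of censuses of models of $\mathcal T_i$. The next observation also underlies the decidability proof of Kontchakov et al. (2010).

**Lemma 3** *$\mathcal I$ expands to $\mathcal T_2$ iff its census is in $\mathsf{Spec}(\mathcal T_2)$. Hence $\mathcal T_1\models_\Sigma\mathcal T_2$ iff $\mathsf{Spec}(\mathcal T_1)\subseteq\mathsf{Spec}(\mathcal T_2)$.*

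**Proof.** Interpretations that agree on $\Sigma$ have the same census. Conversely, let $\mathcal J$ be a model of $\mathcal T_2$ with the census of $\mathcal I$. After renaming elements, the domains coincide and every element has the same $\Sigma$-type in both interpretations. Replace the visible roles of $\mathcal J$ by those of $\mathcal I$. No type changes, so the result is a model of $\mathcal T_2$. ❏

### 3.3 Tame Role Inclusions

Call $\mathcal T_2$ *$\Sigma$-tame* if it contains no inclusion of a hidden role in a visible role. For a TBox $\mathcal T$, let $\mathcal T^\circ$ be obtained by replacing every $R\sqsubseteq S$ with $\exists R\sqsubseteq\exists S$ and $\exists R^-\sqsubseteq\exists S^-$.

**Proposition 4** *Let $\mathcal T_1,\mathcal T_2$ be $\textit{DL-Lite}_{bool}^{\mathcal H}$ TBoxes, with $\mathcal T_2$ $\Sigma$-tame. Then $\mathcal T_1\models_\Sigma\mathcal T_2$ iff $\mathcal T_1^\circ\models_\Sigma\mathcal T_2^\circ$ and $\mathcal T_1$ classically entails all inclusions between visible roles in $\mathcal T_2$.*

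**Proof.** To *saturate* $r$ in $\mathcal I$ is to replace $r^{\mathcal I}$ by $(\exists r)^{\mathcal I}\times(\exists r^-)^{\mathcal I}$. This changes no basic concept.

"If". A model of $\mathcal T_1$ expands to a model of $\mathcal T_2^\circ$. Saturate its hidden roles. Then every role inclusion with a hidden right-hand side holds. The remaining ones relate visible roles and hold by assumption.

"Only if". The condition on visible roles is clear. Given a model $\mathcal I$ of $\mathcal T_1^\circ$, saturate all roles to obtain a model of $\mathcal T_1$. Expand it to $\mathcal T_2$, and then restore the visible roles of $\mathcal I$. The result is a model of $\mathcal T_2^\circ$. ❏

## 4. The Complexity of Inseparability without Role Inclusions

We give the upper bounds first and then match them. Throughout, $n$ is the size of the input, and *exponential* means bounded by $2^{p(n)}$ for a fixed polynomial $p$.

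### 4.1 Upper Bounds

#### 4.1.1 The General Case

Our aim is to guess a census in $\mathsf{Spec}(\mathcal T_1)\setminus\mathsf{Spec}(\mathcal T_2)$ and verify it deterministically. Infinite cardinals need attention. For instance, $\mathcal T_1$ may force two concepts to be infinite while $\mathcal T_2$ requires a bijection between them. In that case all counterexamples are uncountable.

Let $a,b$ be $m$-tuples of cardinals. Call $(a,b)$ *graphic* if some simple bipartite graph without isolated vertices has, for $1\le i\le m$, exactly $a_i$ left vertices and $b_i$ right vertices whose degree has level $i$.

A role is a bipartite graph between two copies of the domain, and different role names can be interpreted independently. Thus, for $\mathcal T\in\{\mathcal T_1,\mathcal T_2\}$, a non-zero vector $x$ is in $\mathsf{Spec}(\mathcal T)$ iff there are cardinals $y_t$, one for each $\mathcal T$-type, and $h_{R,j}$, for $1\le j\le m$, such that

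$$x_\sigma=\sum_{t\text{ extends }\sigma}y_t,\qquad h_{R,j}=\sum_{t(R)=j}y_t,\qquad (h_{r,\cdot},h_{r^-,\cdot})\text{ is graphic}. \tag{1}$$

Here $r$ and $R$ range over the role names and roles over $\Sigma\cup\mathsf{sig}(\mathcal T)$. The following lemma is proved in the appendix.

**Lemma 5** *Let $\alpha=\sum_ia_i$ and $\beta=\sum_jb_j$, and assume by symmetry that $\alpha\ge\beta$.*

*(i) If $\alpha$ is finite, then $(a,b)$ is graphic iff there are $f_{ij}\in\mathbb N$ such that, for all $i,j$,*

$$f_{ij}\le a_ib_j,\qquad f_{ij}\le q(a_i+b_j),$$

$$k_ia_i\le\sum_{l}f_{il}\le(k_{i+1}-1)a_i,\qquad k_jb_j\le\sum_{l}f_{lj}\le(k_{j+1}-1)b_j,$$

*where the upper bounds on the sums are omitted for $i=m$ and $j=m$, respectively.*

*(ii) If $\alpha=\beta$ is infinite, then $(a,b)$ is graphic.*

*(iii) Let $\alpha$ be infinite and $\alpha>\beta$. Call $i$ heavy if $a_i$ is infinite and $a_i>\beta$. Then $(a,b)$ is graphic iff $k_i\le b_m$ for all heavy $i$ and, in case $\beta$ is finite, some replacement of the heavy entries by natural numbers gives a graphic pair.*

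Condition (1) has exponentially many unknowns, but only polynomially many constraints connect different $\Sigma$-types. We isolate this structure.

**Definition 6 (Block system)** Let $N,g,K\ge1$. An *$(N,g,K)$-block system* has at most $N$ unknowns $z_t$ and at most $N$ parameters $x_\sigma$, all ranging over $\mathbb N$. It consists of

- one *local* equation $\sum_{t\in B_\sigma}z_t=x_\sigma$ for each parameter, where the blocks $B_\sigma$ are pairwise disjoint;
- at most $g$ *global* linear equations without parameters, whose coefficients and constants are integers of absolute value at most $K$. △

The next lemma is also proved in the appendix.

**Lemma 7** *Consider an $(N,g,K)$-block system, and let $D=(2gK)^g$.*

*(i) Solvability for a given $x$ is decidable in time polynomial in $(NKD)^g$ and the binary length of $x$.*

*(ii) The set of $x$ for which the system is solvable is defined by a Boolean combination of linear inequalities and linear congruences. Their coefficients and constants are integers bounded by a polynomial in $NKD$, and their moduli are at most $D$.*

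The *infinite part* of a census specifies which entries are infinite and what their values are. The other entries form its *finite part*.

**Lemma 8** *Let $\mathcal T\in\{\mathcal T_1,\mathcal T_2\}$.*

*(i) Membership of $x$ in $\mathsf{Spec}(\mathcal T)$ is unaffected if its infinite values are replaced by other infinite cardinals in a strictly order-preserving way.*

*(ii) From the order type of an infinite part, one can compute in exponential time a list of block systems with $g$ polynomial and $N,K$ exponential. A non-zero $x$ with this infinite part is in $\mathsf{Spec}(\mathcal T)$ iff one of these systems is solvable for the finite part of $x$.*

**Proof.** Take a solution of (1). Apply a non-decreasing map that fixes the finite cardinals and sends the infinite values of the solution to infinite cardinals. Such a map commutes with finite sums. It also preserves graphic pairs, by Lemma 5. Indeed, cases (i) and (ii) of that lemma persist. Case (iii) either turns into case (ii) or acquires no new heavy index, and its conditions are unchanged if $\beta$ is finite. So we again have a solution of (1).

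In particular, we may round each infinite value up to the least infinite entry of $x$ that is at least as large. Thus it suffices to consider solutions whose infinite values all occur in $x$. Point (i) follows by applying the order-preserving replacement, or its inverse, to such a solution.

For Point (ii), let a *profile* assign to each $h_{R,j}$ one of the following: an infinite value of $x$, a number below $2q$, or the label *large*, meaning finite and at least $2q$. For each infinite $h_{R,j}$, it also assigns a number below $2q$ or the label large to a new unknown $h'_{R,j}$. This unknown serves as the finite replacement in Lemma 5(iii). There are exponentially many profiles.

Fix a profile. Suppose that all sums in (1) containing $y_t$ are prescribed to be infinite. Then we may raise $y_t$ to the least of these sums without changing any of them. Every other $y_t$ must be finite. Hence we may take the infinite $y_t$ to be determined by the profile. Discard the profile unless they yield the prescribed infinite sums.

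For each role name, the profile determines which case of Lemma 5 applies, which indices are heavy, and whether the conditions $k_i\le b_m$ hold. Discard the profile if one of these conditions fails.

What remains are conditions on natural numbers. The equations for the finite $x_\sigma$ are local. All other conditions are polynomially many: the equations for the finite $h_{R,j}$, the bounds given by the profile, and the inequalities of Lemma 5(i). Only $f_{ij}\le a_ib_j$ is non-linear. If the profile gives the value of $a_i$ or $b_j$, substitute it. If both are large, then $q(a_i+b_j)\le a_ib_j$, and the inequality can be dropped. Adding slack unknowns now gives a block system of the required size. ❏

**Theorem 9** *In $\textit{DL-Lite}_{bool}^{\mathcal N}$, model entailment is in coNExp.*

**Proof.** Suppose that $x\in\mathsf{Spec}(\mathcal T_1)\setminus\mathsf{Spec}(\mathcal T_2)$. By Lemma 8(i), we may assume that its infinite values are of the form $\aleph_i$, with $i$ less than the number of $\Sigma$-types. Keep this infinite part, and let $u$ be the finite part. We show that $u$ can be chosen with exponentially many bits.

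Apply Lemma 7(ii) to all systems that Lemma 8 gives for the two TBoxes, with a common exponential $D$. Collect all resulting inequalities, together with $\sum_\sigma u_\sigma\ge1$. The number $M=D!$ has exponentially many bits and is divisible by all moduli. Write $u=u_0+Mv$, with the entries of $u_0$ in $[0,M)$.

Consider the system, in unknowns $v'\ge0$, stating that each collected inequality has the same truth value at $u_0+Mv'$ as at $u$. Over the integers, this is a system of linear inequalities, and $v$ solves it. It has exponentially many unknowns, and each inequality has exponential binary length.

A system with an integer solution has one whose length is polynomial in the number of unknowns and the maximal length of a single inequality, regardless of the number of inequalities (Schrijver, 1986, Section 17.1). For such a solution $v'$, the vector $u_0+Mv'$ satisfies the same inequalities and congruences as $u$. It is therefore the finite part of another counterexample.

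To decide non-entailment, guess a census with such a representation. By Lemmas 8(ii) and 7(i), its membership in each $\mathsf{Spec}(\mathcal T_i)$ can be decided in deterministic exponential time. ❏

#### 4.1.2 Horn TBoxes without Number Restrictions

Here counterexamples are small.

**Theorem 10** *In $\textit{DL-Lite}_{horn}$, model entailment is in $\Pi_2^p$.*

**Proof.** View types as sets of basic concepts. Call a family of types *balanced* if, for each role name $r$, the concept $\exists r$ occurs in it iff $\exists r^-$ does. A non-empty family is the family of types of an interpretation iff it is balanced: connect every element marked $\exists r$ to every element marked $\exists r^-$.

Let $\mathcal I$ be a model of $\mathcal T_1$ that does not expand to $\mathcal T_2$. For $d\in\Delta^{\mathcal I}$, let $\mathsf{cl}(d)$ be the closure, under the inclusions of $\mathcal T_2$, of $\top$ and the visible basic concepts true at $d$. Call $d$ *bad* if $\mathsf{cl}(d)$ contains $\bot$ or a visible basic concept that is false at $d$. Select

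- one element, which is bad if there is a bad element;
- an instance of each non-empty $(\exists R)^{\mathcal I}$, for $R$ over $\Sigma\cup\mathsf{sig}(\mathcal T_1)$;
- for each $\exists R$ that belongs to some $\mathsf{cl}(d)$, one such $d$.

The $\mathcal T_1$-types of these $O(n)$ elements form a balanced family. They are thus realized by a model $\mathcal I'$ of $\mathcal T_1$ on the selected elements.

Suppose that $\mathcal I'$ expands to a model $\mathcal J'$ of $\mathcal T_2$. Each selected $d$ satisfies $\mathsf{cl}(d)$ in $\mathcal J'$, so there is no bad element. Give each selected element its type in $\mathcal J'$, and every other $d\in\Delta^{\mathcal I}$ the type $\mathsf{cl}(d)$. These are $\mathcal T_2$-types that extend the $\Sigma$-types in $\mathcal I$. The family is balanced, because every $\exists R$ in it already occurs in $\mathcal J'$. By Lemma 3, $\mathcal I$ expands to $\mathcal T_2$, a contradiction.

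It therefore suffices to guess $\mathcal I'$ and to ask an NP oracle whether it expands. ❏

Classical entailment of role inclusions is in coNP for $\textit{DL-Lite}_{bool}^{\mathcal H}$ (Artale et al., 2009). By Proposition 4, the bounds of Theorems 9 and 10 thus extend to $\textit{DL-Lite}_{bool}^{\mathcal H}$ and $\textit{DL-Lite}_{horn}^{\mathcal H}$, respectively, whenever $\mathcal T_2$ is $\Sigma$-tame.

### 4.2 Lower Bounds

#### 4.2.1 Boolean Operators or Number Restrictions

For $\textit{DL-Lite}_{bool}^{\mathcal N}$, coNExp-hardness is due to Kontchakov et al. (2010). We give a reduction in a form that allows us to replace disjunction by counting.

The input consists of numbers $k\le\ell$ and a propositional formula $\chi(u,v)$ in two $\ell$-tuples of variables. A *solution* is a set $P\subseteq\{0,1\}^\ell$ such that every word in $\{0,1\}^k$ is a prefix of a member of $P$, and $\chi(u,v)$ holds for all $u,v\in P$. Solvability is NExp-hard, by reduction from tiling an exponential square (Börger, Grädel, & Gurevich, 1997). The first $k$ bits name a position, the others name a tile, and $\chi$ expresses uniqueness of tiles and the initial and matching conditions.

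Let $\mathcal T_1$ consist of

$$U\sqsubseteq\exists p,\qquad\exists p^-\sqsubseteq V,\qquad V\sqsubseteq U,\qquad A_i\sqsubseteq U\quad(1\le i\le\ell).$$

Write $\Diamond F$ for "some element of $U$ satisfies $F$". Using hidden names $G_1,\dots,G_\ell$, let $C$ be the negation normal form of the conjunction of

$$\big(G_i\sqcap\Diamond(V\sqcap G_i)\big)\sqcup\big(\neg G_i\sqcap\Diamond(V\sqcap\neg G_i)\big)\qquad(1\le i\le\ell), \tag{2}$$

$$\Big(\bigsqcup_{i\le k}\neg(A_i\leftrightarrow G_i)\Big)\sqcup\Big(\Diamond\big(\bigsqcap_{i\le\ell}(A_i\leftrightarrow G_i)\big)\sqcap\Diamond\neg\chi(\bar A,\bar G)\Big). \tag{3}$$

**Lemma 11** *If there is no solution, then in every model of $\mathcal T_1$ the $G_i$ can be interpreted so that $U\sqsubseteq C$ holds. If there is a solution, this fails in some finite model of $\mathcal T_1$.*

**Proof.** Suppose that there is no solution. We may assume that $U$, and hence $V$, is non-empty. Let $P$ be the set of words that $\bar A$ encodes on $U$. If a prefix is missing from $P$, let $w$ be any word of length $\ell$ with this prefix. Otherwise, choose $u,w\in P$ with $\neg\chi(u,w)$. Let $\bar G$ encode $w$ at all elements. Then (2) and (3) hold on $U$.

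Now let $P$ be a solution. Take $U=P$, let $\bar A$ encode each word at itself, and let $V$ be a singleton. If $U\sqsubseteq C$ holds, then by (2), $\bar G$ encodes the same word $w$ throughout $U$. Some element shares its first $k$ bits with $w$, so the second disjunct of (3) holds. Thus $w\in P$ and $\neg\chi(u,w)$ for some $u\in P$, a contradiction. ❏

Take a fresh name $X_F$ for each subconcept $F$ of $C$. Let $\mathcal T_2$ extend $\mathcal T_1$ by $U\sqsubseteq X_C$, all inclusions $X_F\sqsubseteq U$, and the following inclusions for subconcepts of the respective forms, where the $u_F$ are fresh role names:

$$X_A\sqsubseteq A,\qquad X_{\neg A}\sqcap A\sqsubseteq\bot,\qquad X_{F\sqcap F'}\sqsubseteq X_F,\qquad X_{F\sqcap F'}\sqsubseteq X_{F'},$$

$$X_{\Diamond F}\sqsubseteq\exists u_F,\qquad\exists u_F^-\sqsubseteq X_F,\qquad X_{F\sqcup F'}\sqsubseteq X_F\sqcup X_{F'}.$$

These inclusions force $X_F\sqsubseteq U\sqcap F$. Conversely, if $U\sqsubseteq C$ holds, they are satisfied by taking $X_F=U\sqcap F$ and $u_F=U\times X_F$. So $\mathcal T_2$ is a conservative extension of $\mathcal T_1$ iff there is no solution. Both TBoxes are in $\textit{DL-Lite}_{bool}$.

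To pass to $\textit{DL-Lite}_{core}^{\mathcal N}$, add to both TBoxes

$$U\sqsubseteq\exists e,\qquad\exists e^-\sqcap U\sqsubseteq\bot,\qquad(\geqslant2\,e^-)\sqsubseteq\bot.$$

Every model now has an injection $d\mapsto d'$ from $U$ into its complement. Lemma 11 remains true, since a copy of $U$ can be added to the finite model. Replace each inclusion $Z\sqsubseteq X\sqcup Y$ of $\mathcal T_2$ by the following, with fresh $X_0,Y_0,r_1,r_2,r_3$:

$$\begin{gathered}
X_0\sqsubseteq X,\quad X_0\sqsubseteq Z,\quad Y_0\sqsubseteq Y,\quad Y_0\sqsubseteq Z,\quad X_0\sqcap Y_0\sqsubseteq\bot,\\
U\sqsubseteq\exists r_1,\quad Z\sqsubseteq(\geqslant2\,r_1),\quad(\geqslant2\,r_1^-)\sqsubseteq\bot,\\
\exists r_1^-\sqsubseteq\exists r_2,\quad(\geqslant2\,r_2^-)\sqsubseteq Y_0,\quad(\geqslant3\,r_2^-)\sqsubseteq\bot,\\
\exists r_2^-\sqsubseteq\exists r_3,\quad(\geqslant2\,r_3^-)\sqsubseteq X_0,\quad(\geqslant3\,r_3^-)\sqsubseteq\bot,\quad\exists r_3^-\sqsubseteq U.
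\end{gathered}$$

Recall that $Z\sqsubseteq U$. In a finite model of the new inclusions,

$$\#U+\#Z\le\#r_1=\#(\exists r_1^-)\le\#r_2\le\#(\exists r_2^-)+\#Y_0\le\#r_3+\#Y_0\le\#U+\#X_0+\#Y_0.$$

Hence the disjoint subsets $X_0,Y_0$ of $Z$ cover $Z$, and $Z\sqsubseteq X\sqcup Y$ holds.

Conversely, let $Z\sqsubseteq X\sqcup Y$ hold in a model of any size. With $\mathrm{id}$ the identity on $U$, the new inclusions are satisfied by $X_0=Z\cap X$, $Y_0=Z\setminus X$, and

$$\begin{aligned}
r_1&=\mathrm{id}\cup\{(d,d')\mid d\in Z\},\\
r_2&=\mathrm{id}\cup\{(d',d')\mid d\in X_0\}\cup\{(d',d)\mid d\in Y_0\},\\
r_3&=\mathrm{id}\cup\{(d',d)\mid d\in X_0\}.
\end{aligned}$$

Since the counterexample in Lemma 11 is finite, the reduction remains correct.

**Theorem 12** *Model conservativity is coNExp-hard in $\textit{DL-Lite}_{bool}$. It is also coNExp-hard in $\textit{DL-Lite}_{core}^{\mathcal N}$, even if all numbers are at most three.*

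#### 4.2.2 The Core Dialect

**Theorem 13** *In $\textit{DL-Lite}_{core}$, model conservativity is $\Pi_2^p$-hard.*

**Proof.** Consider a formula $\forall\bar x\exists\bar y\,\psi$, where $\psi$ is in CNF and no clause contains complementary literals. An *item* is a universal variable or a literal over an existential variable. The item of a literal over a universal variable is that variable, and an existential literal is its own item. A *demand* is a clause of $\psi$ or a pair $\{y,\neg y\}$ with $y$ existential.

For each item $z$, take a role name $p_z$ and write $V_z$ for $\exists p_z^-$. The TBox $\mathcal T_1$ contains

- $\top\sqsubseteq\exists p_z$, and $V_z\sqcap V_{z'}\sqsubseteq\bot$ for $z\ne z'$;
- $F_x\sqsubseteq V_x$, $F_{\neg x}\sqsubseteq V_x$, and $F_x\sqcap F_{\neg x}\sqsubseteq\bot$ for each universal $x$;
- $V_z\sqsubseteq C_\gamma$ whenever $z$ is the item of a literal in the demand $\gamma$.

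The TBox $\mathcal T_2$ adds, with fresh role names $u_\gamma$,

- $\top\sqsubseteq\exists u_\gamma$ and $\exists u_\gamma^-\sqsubseteq C_\gamma$ for each demand $\gamma$;
- $\exists u_\gamma^-\sqcap F_\lambda\sqsubseteq\bot$ for each clause $\gamma$ and universal literal $\lambda\in\gamma$;
- $\exists u_\gamma^-\sqcap\exists u_\pi^-\sqsubseteq\bot$ for each clause $\gamma$ and pair $\pi$.

Suppose that the formula is true, and take a model of $\mathcal T_1$. Pick $e_z\in V_z$ for each item. Make $x$ false iff $e_x\in F_x$. Then $e_x\notin F_\lambda$ for the true literal $\lambda$ over $x$, and $e_z\notin F_\lambda$ whenever $z$ is not the item of $\lambda$. Extend the assignment to satisfy $\psi$. Let $u_\gamma$ connect every element to $e_z$, where $z$ is the item of a true literal if $\gamma$ is a clause, and the false literal if $\gamma$ is a pair. This gives a model of $\mathcal T_2$.

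Conversely, suppose that the extension is conservative, and fix an assignment to $\bar x$. Take the model of $\mathcal T_1$ on the set of items in which $V_z=\{z\}$ and $C_\gamma$ consists of the items of $\gamma$. Let $F_\lambda$ be non-empty iff $\lambda$ is false. In an expansion, pick $z_\gamma\in\exists u_\gamma^-$ for each demand. For each pair $\pi$, make the literal $z_\pi$ false. By the disjointness inclusions, for every clause $\gamma$ the element $z_\gamma$ is the item of a true literal of $\gamma$. ❏

## 5. Inseparability with Role Inclusions

We now allow hidden subroles of visible roles. Following the treatment of fixed roles by Bonatti et al. (2009), we start from consequence over Kripke frames.

An *$\mathcal{ALC}_r$-concept* is built from concept names using $\neg,\sqcap,\sqcup,\exists r$, and $\forall r$. A *frame* is a non-empty set with a binary relation interpreting $r$. A concept is *satisfiable* on a frame if it is non-empty under some interpretation of the concept names, and *valid* if its negation is not satisfiable. Let $\mathrm{MSO}(r)$ be monadic second-order logic with one binary relation, over arbitrary structures. We use Thomason's (1975) theorem as stated by Bonatti et al. (2009, Theorem 20).

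**Theorem 14 (Thomason)** *There are an $\mathcal{ALC}_r$-concept $C_0$ and a computable map $\psi\mapsto\psi^\dagger$ from $\mathrm{MSO}(r)$ sentences to $\mathcal{ALC}_r$-concepts such that $\varphi\models\psi$ iff $\psi^\dagger$ is valid on every frame on which $C_0\sqcap\varphi^\dagger$ is valid.*

Validity in full second-order logic is well known to reduce to validity in $\mathrm{MSO}(r)$. One relativizes to a non-empty unary predicate in a structure with an injective pairing function, so that relations become sets of codes. The resulting finite vocabulary is then coded by one binary relation (Hodges, 1993, Section 5.5).

**Lemma 15** *There are a finite set $\Gamma$ of concept names, a name $S\in\Gamma$, and a computable map from second-order sentences $\varphi$ to $\mathcal{ALC}_r$-concepts $H$, such that $\varphi$ is valid iff*

$(*)$ *for every $\mathcal M$ with $S^{\mathcal M}\neq\emptyset$, there is $\mathcal M'=_{\Gamma\cup\{r\}}\mathcal M$ with $H^{\mathcal M'}\ne\emptyset$.*

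**Proof.** We may assume that $\varphi$ is in $\mathrm{MSO}(r)$. Fix an unsatisfiable sentence $\psi_0$, and put $D=\neg\psi_0^\dagger$ and $C=\neg(C_0\sqcap(\neg\varphi)^\dagger)$. By Theorem 14, $\varphi$ is valid iff $C$ is satisfiable on every frame on which $D$ is satisfiable.

Let $\Gamma$ consist of the concept names of $D$ and a fresh $S$. It does not depend on $\varphi$. Rename the concept names of $C$ apart from $\Gamma$, and put $H=C\sqcup(S\sqcap\neg D)$.

Let $\varphi$ be valid and $S^{\mathcal M}\ne\emptyset$. Either $S\sqcap\neg D$ is non-empty in $\mathcal M$, or $D$ is. In the second case, $C$ is satisfiable on the frame of $\mathcal M$. Both cases give $(*)$.

Conversely, assume $(*)$, and let $D$ hold at a point of some interpretation. Interpret $S$ as that point alone. Then $S\sqcap\neg D$ is empty, so $(*)$ shows that $C$ is satisfiable on the same frame. ❏

We represent a frame by a set $W$ of points and a set $E$ of edges, with roles $\mathsf{src}$ and $\mathsf{tgt}$ leading from an edge to its ends. A universal restriction then becomes a disjunction that every edge has to satisfy.

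To express disjunction, each point and each edge $d$ has three *selectors*. From the $i$-th selector, the role $g_i$ leads back to $d$. The other two roles $g_j$ lead to auxiliary sets $K_+$ and $K_-$, where any disjunct can be satisfied. Choosing a selector thus amounts to choosing the disjunct that must hold at $d$.

The fixed TBox $\mathcal T_0$ consists of the following inclusions, with the extended ones replaced by their normal forms. Here $i,j\in\{1,2,3\}$, $i\ne j$, $\varepsilon\in\{+,-\}$, and $A\in\Gamma$.

$$W\sqsubseteq\exists p.(W\sqcap S),\qquad E\sqsubseteq\exists\mathsf{src}.W\sqcap\exists\mathsf{tgt}.W \tag{4}$$

$$W\sqsubseteq\exists c_i,\qquad E\sqsubseteq\exists c_i,\qquad c_i\sqsubseteq c,\qquad c_i^-\sqsubseteq g_i \tag{5}$$

$$\exists c_i^-\sqsubseteq\exists g_j.K_+\sqcap\exists g_j.K_- \tag{6}$$

$$K_\varepsilon\sqsubseteq\exists\mathsf{src}.K_\varepsilon\sqcap\exists\mathsf{src}^-.K_\varepsilon\sqcap\exists\mathsf{tgt}.K_\varepsilon \tag{7}$$

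$$K_+\sqsubseteq A,\qquad K_-\sqcap A\sqsubseteq\bot,\qquad K_+\sqcap K_-\sqsubseteq\bot,\qquad K_\varepsilon\sqcap W\sqsubseteq\bot \tag{8}$$

Let $H$ be in negation normal form, and assume that its concept names outside $\Gamma$ do not occur in $\mathcal T_0$. Take a fresh name $X_F$ for each subconcept $F$ of $H$. The *clauses* of $H$ are:

| $F$ | Clauses |
|---|---|
| a literal | $W\sqsubseteq\neg X_F\sqcup F$ |
| $G\sqcap G'$ | $W\sqsubseteq\neg X_F\sqcup X_G$ and $W\sqsubseteq\neg X_F\sqcup X_{G'}$ |
| $G\sqcup G'$ | $W\sqsubseteq\neg X_F\sqcup X_G\sqcup X_{G'}$ |
| $\exists r.G$ | $W\sqsubseteq\neg X_F\sqcup\exists\mathsf{src}^-.\exists\mathsf{tgt}.X_G$ |
| $\forall r.G$ | $E\sqsubseteq\exists\mathsf{src}.\neg X_F\sqcup\exists\mathsf{tgt}.X_G$ |

Repeating a disjunct where necessary, write each clause as $B\sqsubseteq P_1\sqcup P_2\sqcup P_3$. Its *translation* is the extended inclusion

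$$B\sqsubseteq\exists c.(\exists g_1.P_1\sqcap\exists g_2.P_2\sqcap\exists g_3.P_3). \tag{9}$$

Let $\mathcal T_H$ extend $\mathcal T_0$ by the normal forms of all translations and of

$$W\sqsubseteq\exists u.(W\sqcap X_H), \tag{10}$$

where $u$ is a fresh role name. Both TBoxes are in $\textit{DL-Lite}_{core}^{\mathcal H}$.

**Lemma 16** *$\mathcal T_H$ is a model-conservative extension of $\mathcal T_0$ iff $(*)$ holds.*

**Proof.** By Lemma 2, we may argue with the extended inclusions themselves.

"If". Let $\mathcal I$ be a model of $\mathcal T_0$. If $W^{\mathcal I}$ is empty, so is $E^{\mathcal I}$, and (9) and (10) hold vacuously. Otherwise, use (4) to choose, for each $e\in E^{\mathcal I}$, a $\mathsf{src}$-successor $s_e$ and a $\mathsf{tgt}$-successor $t_e$ in $W^{\mathcal I}$. Define $\mathcal M$ by

$$\Delta^{\mathcal M}=W^{\mathcal I},\qquad r^{\mathcal M}=\{(s_e,t_e)\mid e\in E^{\mathcal I}\},\qquad A^{\mathcal M}=A^{\mathcal I}\cap W^{\mathcal I}\quad(A\in\Gamma).$$

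By (4), $S^{\mathcal M}\neq\emptyset$. Let $\mathcal M'$ be given by $(*)$. Let $\mathcal J$ agree with $\mathcal I$ on $\mathsf{sig}(\mathcal T_0)$, let $u^{\mathcal J}$ be the total relation, and put

$$X_F^{\mathcal J}=F^{\mathcal M'}\cup K_+^{\mathcal I},\qquad A^{\mathcal J}=A^{\mathcal M'}\cup K_+^{\mathcal I}\quad\text{for the concept names }A\notin\Gamma\text{ of }H.$$

Then (10) holds. Since $K_+^{\mathcal I}$ is disjoint from $W^{\mathcal I}$, an element of $W^{\mathcal I}$ is in $X_F^{\mathcal J}$ iff it is in $F^{\mathcal M'}$. Hence all clauses hold in $\mathcal J$. For the last two kinds, the chosen successors $s_e,t_e$ provide the witnesses.

By (8), every positive literal at the end of a disjunct holds throughout $K_+^{\mathcal I}$, and every negative one throughout $K_-^{\mathcal I}$. By (7), every disjunct therefore holds throughout one of these two sets.

Now take a clause $B\sqsubseteq P_1\sqcup P_2\sqcup P_3$ and $d\in B^{\mathcal J}$. Choose $i$ with $d\in P_i^{\mathcal J}$ and a $c_i$-successor $y$ of $d$. By (5), $y$ is a $c$-successor of $d$ and satisfies $\exists g_i.P_i$. By (6), it satisfies $\exists g_j.P_j$ for $j\ne i$. Thus (9) holds.

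"Only if". Let $S^{\mathcal M}\ne\emptyset$. We define $\mathcal I$ on the disjoint union of the four sets

$$W^{\mathcal I}=\Delta^{\mathcal M},\qquad E^{\mathcal I}=r^{\mathcal M},\qquad\{y_{d,i}\mid d\in W^{\mathcal I}\cup E^{\mathcal I},\ 1\le i\le3\},\qquad\{k_+,k_-\}.$$

The remaining names are interpreted as follows:

- $K_\varepsilon^{\mathcal I}=\{k_\varepsilon\}$, $A^{\mathcal I}=A^{\mathcal M}\cup\{k_+\}$ for $A\in\Gamma$, and $p^{\mathcal I}$ is total;
- $\mathsf{src}$ and $\mathsf{tgt}$ map each pair in $E^{\mathcal I}$ to its first and second component, respectively, and each $k_\varepsilon$ to itself;
- $c_i^{\mathcal I}$ consists of the pairs $(d,y_{d,i})$, and $c^{\mathcal I}$ is the union of the $c_i^{\mathcal I}$;
- $g_i^{\mathcal I}$ consists of the pairs $(y_{d,i},d)$ and the pairs $(y_{d,j},k_\varepsilon)$ with $j\neq i$.

Then $\mathcal I$ satisfies (4)–(8). By conservativity, the new names can be interpreted so as to obtain a model $\mathcal J$ of (9) and (10).

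The $c$-successors of $d\in W^{\mathcal I}\cup E^{\mathcal I}$ are the $y_{d,i}$, and the only $g_i$-successor of $y_{d,i}$ is $d$. Hence (9) implies that all clauses hold in $\mathcal J$.

Let $\mathcal M'$ agree with $\mathcal M$ on $\Gamma\cup\{r\}$ and interpret each other concept name $A$ of $H$ as $A^{\mathcal J}\cap W^{\mathcal I}$. We show by induction that $X_F^{\mathcal J}\cap W^{\mathcal I}\subseteq F^{\mathcal M'}$. Literals, conjunctions, and disjunctions are immediate from their clauses. Let $d\in X_F^{\mathcal J}\cap W^{\mathcal I}$.

- If $F=\exists r.G$, the clause gives a $\mathsf{src}$-predecessor of $d$ with a $\mathsf{tgt}$-successor in $X_G^{\mathcal J}$. This predecessor is a pair $(d,d')\in r^{\mathcal M}$, and $d'\in G^{\mathcal M'}$ by induction.
- If $F=\forall r.G$, take any $(d,d')\in r^{\mathcal M}$. The first disjunct of the clause fails at this pair. So $d'\in X_G^{\mathcal J}$, and $d'\in G^{\mathcal M'}$ by induction.

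By (10), it follows that $H^{\mathcal M'}\ne\emptyset$. ❏

In the other direction, $\mathcal T_1\models_\Sigma\mathcal T_2$ iff the second-order sentence $\mathcal T_1\to\exists\bar X\,\mathcal T_2$ is valid. Here the TBoxes are read as first-order sentences, and $\bar X$ lists the hidden names of $\mathcal T_2$. Together with Lemmas 15 and 16, this gives the main result.

**Theorem 17** *In $\textit{DL-Lite}_{core}^{\mathcal H}$, model entailment, model inseparability, and model conservativity are many-one equivalent to validity in full second-order logic. The lower bound holds already for recognizing the model-conservative extensions of the fixed TBox $\mathcal T_0$.*

In particular, these problems lie outside the analytical hierarchy. The theorem applies to every extension of $\textit{DL-Lite}_{core}^{\mathcal H}$ that translates effectively into first-order logic.

## 6. Inseparability from the Empty TBox

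A TBox $\mathcal T$ with $\emptyset\models_\Sigma\mathcal T$ places no constraint on $\Sigma$. This special case is the one used for safe imports and for module extraction (Cuenca Grau et al., 2008; Konev, Lutz, Walther, & Wolter, 2013). We show that it is tractable, so $\mathcal T_0$ cannot be replaced by the empty TBox.

Let $\mathcal T$ be in $\textit{DL-Lite}_{core}^{\mathcal H}$, and let $\mathcal T^+$ consist of its inclusions whose right-hand side is not $\bot$. The *full point* is the one-element interpretation in which all visible names are non-empty. The *atomic interpretations* are:

- one element with no visible fact;
- for each concept name $A\in\Sigma$, one element whose only visible fact is membership in $A$;
- for each role name $r\in\Sigma$, two elements whose only visible fact is an $r$-edge from the first to the second.

**Lemma 18** *$\emptyset\models_\Sigma\mathcal T$ iff the full point expands to $\mathcal T$ and every atomic interpretation expands to $\mathcal T^+$.*

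**Proof.** Necessity is clear. For sufficiency, let $\mathcal U$ be a model of $\mathcal T$ that expands the full point. Call a role or basic concept *live* if it is non-empty in $\mathcal U$. All visible names are live. If the left-hand side of an inclusion in $\mathcal T^+$ is live, so is its right-hand side. Emptying all names that are not live therefore preserves models of $\mathcal T^+$. Fix expansions of the atomic interpretations in which only live names are non-empty.

Let $\mathcal I$ be arbitrary. For each element, each visible concept membership, and each visible edge of $\mathcal I$, map the corresponding atomic interpretation onto it. Let $\mathcal J$ be the union of the images of the fixed expansions under these maps. Then $\mathcal J=_\Sigma\mathcal I$.

Every instance in $\mathcal J$ of the left-hand side of an inclusion in $\mathcal T^+$ is the image of such an instance in one of the expansions. The maps preserve right-hand sides, so $\mathcal J$ is a model of $\mathcal T^+$. Finally, all basic concepts that are non-empty in $\mathcal J$ hold together at the single point of $\mathcal U$. Hence $\mathcal J$ also satisfies the inclusions with right-hand side $\bot$. ❏

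**Theorem 19** *For $\textit{DL-Lite}_{core}^{\mathcal H}$ TBoxes $\mathcal T$ and signatures $\Sigma$, it is decidable in polynomial time whether $\emptyset\models_\Sigma\mathcal T$.*

**Proof.** Expanding the full point is a propositional Horn satisfiability problem.

For an atomic interpretation, start with all hidden names of $\mathcal T$ interpreted as full sets and relations. While an inclusion of $\mathcal T^+$ is violated at an element or pair, delete the facts that make its left-hand side true there. Report failure if that side is $\top$ or visible. Every expansion satisfying $\mathcal T^+$ remains contained in the current interpretation, so a reported failure is correct. Otherwise, a model is reached after polynomially many steps. ❏

## 7. Related Work

The closest earlier work is that of Kontchakov et al. (2010). They decide model entailment in $\textit{DL-Lite}_{bool}^{\mathcal N}$ by a translation into the theory of Boolean algebras with Presburger arithmetic, and they prove a coNExp lower bound. Theorem 9 closes the gap between these results. Weaker notions of inseparability behave better: conjunctive query inseparability of OWL 2 QL TBoxes is decidable in exponential time (Konev et al., 2011).

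Konev et al. (2013) connect model inseparability with circumscription. For $\mathcal{ALC}$ and signatures consisting of concept names, they obtain $\mathrm{coNExp}^{\mathrm{NP}}$-completeness. They also use a one-point criterion for inseparability from the empty TBox, which Lemma 18 adapts to visible roles. The analysis of fixed unary predicates by Bonatti et al. (2009) has been extended to other fragments of first-order logic by Lutz and Manière (2024).

Several of our tools have earlier uses. Degree constraints on graphs are described by linear arithmetic in work on two-variable logic (Kopczyński & Tan, 2015; Benedikt, Kostylev, & Tan, 2020). Block systems are a simple form of $n$-fold integer programs, for which proximity bounds and dynamic programming are established methods (Eisenbrand, Hunkenschröder, & Klein, 2018). Simulating a disjunction by a conjunction whose unwanted conjuncts hold in an auxiliary structure is a familiar device in query answering, used for DL-Lite by Gutiérrez-Basulto et al. (2015). In Section 5, this device is combined with the representation of edges as elements, so that neither functionality nor inequality is needed.

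## 8. Conclusions and Perspectives

Table 1 summarizes the results. Every entry is a completeness result and applies to model entailment, model inseparability, and model conservativity.

| | core | horn | bool |
|---|---|---|---|
| no extension | $\Pi_2^p$ | $\Pi_2^p$ | coNExp |
| number restrictions | coNExp | coNExp | coNExp |
| role inclusions | second-order validity | second-order validity | second-order validity |

Table 1: The complexity of model inseparability in DL-Lite.

For $\textit{DL-Lite}_{core}^{\mathcal H}$, the source of undecidability is the inclusion of a hidden role in a visible one. Without such inclusions, the problem is in $\Pi_2^p$. Comparison with the empty TBox is in polynomial time even with them.

We have not determined whether comparison with the empty TBox is decidable for $\textit{DL-Lite}_{horn}^{\mathcal H}$. Lemma 18 relies on the closure of the models of $\mathcal T^+$ under unions, which fails for Horn inclusions. It would also be useful to know which fixed TBoxes have a decidable set of model-conservative extensions.

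## Appendix A. Proofs Deferred from Section 4

**Proof of Lemma 5.** (i) Take a witnessing graph with as few edges as possible. Every edge has an end of degree at most $q$, since otherwise it could be deleted without changing a level. Let $f_{ij}$ count the edges between left vertices of level $i$ and right vertices of level $j$. All the inequalities follow.

Conversely, take vertex classes of the prescribed sizes. Give each pair consisting of a left vertex in class $i$ and a right vertex in class $j$ the weight $f_{ij}/(a_ib_j)\in[0,1]$. The weighted degree of every vertex lies within the integer bounds for its level. The incidence matrix of a bipartite graph is totally unimodular, so there are weights in $\{0,1\}$ satisfying the same bounds. These define the graph.

(ii) Partition each side into $\alpha$ countably infinite sets and pair them up. It then suffices to treat $\alpha=\aleph_0$. Enumerate all vertices, and call a vertex *untouched* if it has no edge yet. When the turn of a vertex in class $i$ comes, join it to untouched vertices on the other side until its degree is $k_i$. This is possible because it had at most $1\le k_i$ edges before, and only finitely many vertices have been touched. Its degree never changes afterwards.

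(iii) Take a witnessing graph and a heavy $i$. At most $q\beta<a_i$ left vertices have a neighbour of level below $m$. So some left vertex of level $i$ has only neighbours of level $m$, and $k_i\le b_m$.

If $\beta$ is finite, keep all right vertices and all left vertices whose level is not heavy. Also keep $\min(q,\deg v)$ neighbours of each right vertex $v$. The induced subgraph is finite and preserves the levels of its vertices, so it gives the required replacement.

For the converse, start with a graph for the pair in which the heavy entries have been replaced. If $\beta$ is finite, use the assumed natural numbers. If $\beta$ is infinite, replace them by $\beta$ and use (ii). Then, for each heavy $i$, add $a_i$ new left vertices and join each to exactly $k_i$ right vertices of level $m$. No existing vertex changes its level. ❏

**Proof of Lemma 7.** Write the system as $Az=v$, $z\ge0$, where $v$ consists of $x$ and the constants.

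We first show that every subdeterminant of $A$ has absolute value at most $D$. Consider a non-singular square submatrix. For each of its local rows, choose a column with entry $1$ in that row, and subtract it from the other columns of the same block. Expanding along the local rows leaves a determinant of order at most $g$, with entries of absolute value at most $2K$. It is bounded by $(2gK)^g$.

(i) Use linear programming to find a rational solution $z^*$, and reject if there is none. We apply the proximity theorem of Cook, Gerards, Schrijver, and Tardos (1986; see Schrijver, 1986, Theorem 17.2). It states that if a linear system in $N$ unknowns has an integer solution, and its integer matrix has subdeterminants bounded by $D$, then every rational solution is within $ND$ of an integer solution in each coordinate. Writing the equations as inequalities and adding $z\ge0$ preserves the bound $D$.

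It therefore suffices to look for a solution $\lfloor z^*\rfloor+w\ge0$ with all $|w_t|\le ND+1$. Choose the $w_t$ one at a time, block by block, and finally for the unknowns outside all blocks. Record only their accumulated contributions to the global equations and to the current local equation. Check each local equation at the end of its block, and the global equations at the very end. There are at most $(2NK(ND+1)+1)^{g+1}$ records at each step, so dynamic programming gives the time bound.

(ii) Suppose that the system is solvable, and let $z$ be its lexicographically least solution. The columns with $z_t\ge D$ are linearly independent. Otherwise, Cramer's rule gives a non-zero integer vector $w$, supported on these columns, with $Aw=0$ and all $|w_t|\le D$. Both $z+w$ and $z-w$ would be solutions, and one of them would be smaller than $z$.

Thus the system is solvable iff there are a linearly independent set $B$ of columns and an integer vector $z'$ with entries in $[0,D)$ such that $v-Az'$ is a non-negative integer combination of $B$. There are finitely many choices of $B$ and $z'$.

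Fix one, and choose rows on which $B$ forms a non-singular square matrix, with determinant $\delta$. By Cramer's rule, the only possible coefficients of the combination are $\ell_t(x)/\delta$, where the $\ell_t$ are integer affine forms. The condition is that each $\ell_t(x)/\delta$ is non-negative, that $\ell_t(x)\equiv0\pmod{|\delta|}$, and that the remaining rows are satisfied. We have $|\delta|\le D$, and all cofactors are bounded by $D$. After clearing the denominator, all coefficients and constants are therefore bounded by a polynomial in $NKD$. ❏

## References

Artale, A., Calvanese, D., Kontchakov, R., & Zakharyaschev, M. (2009). The DL-Lite family and relations. *Journal of Artificial Intelligence Research*, 36.

Benedikt, M., Kostylev, E. V., & Tan, T. (2020). Two variable logic with ultimately periodic counting. arXiv:2006.01193.

Bonatti, P. A., Lutz, C., & Wolter, F. (2009). The complexity of circumscription in description logic. *Journal of Artificial Intelligence Research*, 35.

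Börger, E., Grädel, E., & Gurevich, Y. (1997). *The Classical Decision Problem*. Springer.

Botoeva, E., Konev, B., Lutz, C., Ryzhikov, V., Wolter, F., & Zakharyaschev, M. (2016). Inseparability and conservative extensions of description logic ontologies: A survey. In *Reasoning Web 2016*. Springer.

Calvanese, D., De Giacomo, G., Lembo, D., Lenzerini, M., & Rosati, R. (2007). Tractable reasoning and efficient query answering in description logics: The DL-Lite family. *Journal of Automated Reasoning*, 39.

Cook, W., Gerards, A. M. H., Schrijver, A., & Tardos, É. (1986). Sensitivity theorems in integer linear programming. *Mathematical Programming*, 34.

Cuenca Grau, B., Horrocks, I., Kazakov, Y., & Sattler, U. (2008). Modular reuse of ontologies: Theory and practice. *Journal of Artificial Intelligence Research*, 31.

Eisenbrand, F., Hunkenschröder, C., & Klein, K.-M. (2018). Faster algorithms for integer programs with block structure. In *Proc. ICALP 2018*.

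Ghilardi, S., Lutz, C., & Wolter, F. (2006). Did I damage my ontology? A case for conservative extensions in description logics. In *Proc. KR 2006*.

Gutiérrez-Basulto, V., Ibáñez-García, Y., Kontchakov, R., & Kostylev, E. V. (2015). Queries with negation and inequalities over lightweight ontologies. *Journal of Web Semantics*, 35.

Hodges, W. (1993). *Model Theory*. Cambridge University Press.

Konev, B., Kontchakov, R., Ludwig, M., Schneider, T., Wolter, F., & Zakharyaschev, M. (2011). Conjunctive query inseparability of OWL 2 QL TBoxes. In *Proc. AAAI 2011*.

Konev, B., Lutz, C., Walther, D., & Wolter, F. (2013). Model-theoretic inseparability and modularity of description logic ontologies. *Artificial Intelligence*, 203.

Kontchakov, R., Wolter, F., & Zakharyaschev, M. (2010). Logic-based ontology comparison and module extraction, with an application to DL-Lite. *Artificial Intelligence*, 174.

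Kopczyński, E., & Tan, T. (2015). Regular graphs and the spectra of two-variable logic with counting. *SIAM Journal on Computing*, 44.

Lutz, C., & Manière, Q. (2024). Adding circumscription to decidable fragments of first-order logic: A complexity rollercoaster. In *Proc. KR 2024*. arXiv:2407.20822.

Lutz, C., Walther, D., & Wolter, F. (2007). Conservative extensions in expressive description logics. In *Proc. IJCAI 2007*.

Lutz, C., & Wolter, F. (2010). Deciding inseparability and conservative extensions in the description logic $\mathcal{EL}$. *Journal of Symbolic Computation*, 45.

Schrijver, A. (1986). *Theory of Linear and Integer Programming*. Wiley.

Thomason, S. K. (1975). Reduction of second-order logic to modal logic. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik*, 21.
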